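\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[centering]{geometry}
\usepackage{tcolorbox}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KL}{KL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{A Dvoretzky-Kiefer-Wolfowitz inequality for spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

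\begin{abstract}
We prove that the spectral distribution function $F_H$ of an $n\times n$ sample covariance matrix concentrates at a rate that depends on $n$ alone: if $\Delta\geq c_1\log(en)/\sqrt n$, then with probability at least $1-2\exp(-c_2\Delta\sqrt n)$,
\[ \sup_{t\in\R}\left|F_H(t)-\E F_H(t)\right|\leq\sqrt\Delta. \]
Nothing is assumed on the underlying distribution or on the sample size. The same is true for the Laplacian of a graph with arbitrary independent edge weights, and after adding any deterministic Hermitian matrix.

The previously known assumption-free estimates become void once there are $n^2$ summands. The proof also yields a Littlewood-Offord inequality for eigenvalue multiplicities that is optimal up to an absolute constant. Whether the rate $n^{-1/4}$ can be replaced by $n^{-1/2}$ is left open.
\end{abstract}

\maketitle

\section{Introduction}

The concentration of the empirical spectral distribution is one of the basic facts of random matrix theory. For a Hermitian $n\times n$ matrix $H$ with eigenvalues $\lambda_1(H)\geq\dots\geq\lambda_n(H)$, set
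\[ F_H(t)=\frac1n\sum_{j=1}^n 1_{(-\infty,t]}(\lambda_j(H)). \]
If $H$ is diagonal and has iid entries, then $F_H$ is an ordinary empirical distribution function, and its fluctuations are described by the \emph{Dvoretzky-Kiefer-Wolfowitz} (DKW) inequality \cite{DKW,Massart}.

\begin{theorem}
\label{thm:dkw}
Let $H$ be diagonal with iid entries and let $\Delta>0$. Then, with probability at least $1-2\exp(-2\Delta n)$,
\[ \|F_H-\E F_H\|_{L_\infty}\leq\sqrt\Delta. \]
\end{theorem}

What makes Theorem \ref{thm:dkw} so useful is that it is \emph{distribution-free}. The entries may have atoms and heavy tails, and the estimate is valid however the spectrum happens to be clustered.

A diagonal matrix with independent entries is a sum of $n$ independent matrices of rank at most one. Many other random matrices are sums of this kind, but with a number of summands $m$ that has nothing to do with $n$. The two main examples are the sample covariance matrix $\frac1m\sum_{i=1}^mX_iX_i^*$ of a random vector $X$, and the Laplacian
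\[ \sum_{1\leq k<l\leq n}\xi_{kl}\,(e_k-e_l)(e_k-e_l)^* \]
of a graph with independent edge weights $\xi_{kl}$. In this article we study whether a distribution-free estimate survives when $m$ is arbitrary.

\begin{tcolorbox}
\begin{question}
\label{qu:main}
Is there a sequence $\delta_n\to0$ for which every $n\times n$ sample covariance matrix, and every Laplacian with independent weights, satisfies
\[ \E\,\|F_H-\E F_H\|_{L_\infty}\leq\delta_n, \]
regardless of the distributions involved and of the number of summands?
\end{question}
\end{tcolorbox}

\subsection{The known estimates}

A perturbation of rank one changes $F_H(t)$ by at most $1/n$. Guntuboyina and Leeb \cite{GL} and Bordenave, Caputo and Chafa\"i \cite{BCC} combined this fact with the bounded differences inequality. For the two examples above, their argument gives the following.

\begin{theorem}
\label{thm:known}
If $H$ is a sample covariance matrix or a Laplacian with $m$ summands, then for every $t\in\R$ and $\Delta>0$, with probability at least $1-2\exp(-2\Delta n^2/m)$,
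\[ |F_H(t)-\E F_H(t)|\leq\sqrt\Delta. \]
\end{theorem}

Thus the error is of order $\sqrt m/n$. That is the right order when $m$ is proportional to $n$, but it carries no information when $m\geq n^2$. The Laplacian of a dense graph already has order $n^2$ summands. Grouping the edges by vertices, as one does for the adjacency matrix, does not help: resampling the edges at one vertex can change the degrees of all the others.

It may seem that a large sample can only be beneficial, because $\frac1m\sum_iX_iX_i^*$ then approaches its mean. However, $\|\cdot\|_{L_\infty}$ does not see the scale of the spectrum. If $X$ is isotropic, the eigenvalues collapse towards $1$ as $m\to\infty$, and one has to control \emph{how many} of them lie on each side of a threshold inside that shrinking cluster. Results that reach this scale rely on assumptions on the model (see Section \ref{sec:literature}). To our knowledge, Question \ref{qu:main} had not been answered.

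\subsection{Arbitrarily many summands}

We answer Question \ref{qu:main} in the affirmative, with a polynomial rate and in a more general setting.

\begin{assumption}
\label{ass:model}
Let $A_0$ be a deterministic Hermitian $n\times n$ matrix and let $m,r\geq1$ be integers. The random matrix $H$ has one of the following two forms:
\begin{enumerate}[(a)]
\item $H=A_0+\sum_{i=1}^m\xi_iA_i$, where $\xi_1,\dots,\xi_m$ are independent real random variables and $A_1,\dots,A_m$ are deterministic positive semidefinite matrices of rank at most $r$;
\item $H=A_0+\sum_{i=1}^mS_i$, where $S_1,\dots,S_m$ are iid positive semidefinite random matrices of rank at most $r$.
\end{enumerate}
\end{assumption}

The $\xi_i$ need not have the same law, the $A_i$ need not be of comparable size, and no moments are required.

\begin{tcolorbox}
\begin{theorem}
\label{thm:main}
There are absolute constants $c_1$ and $c_2$ with the following property. If $H$ satisfies Assumption \ref{ass:model} and
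\[ \Delta\geq c_1\frac{r\log(en)}{\sqrt n}, \]
then with probability at least $1-2\exp(-c_2\Delta\sqrt n/r)$,
\[ \|F_H-\E F_H\|_{L_\infty}\leq\sqrt\Delta. \]
\end{theorem}
\end{tcolorbox}

For a single threshold the logarithm is not needed. Denote by $N(H)$ the number of strictly positive eigenvalues of $H$, counted with multiplicity, so that $F_H(t)=1-N(H-tI)/n$.

\begin{theorem}
\label{thm:inertia}
There is an absolute constant $c$ such that if $H$ satisfies Assumption \ref{ass:model}, then for every $x\geq0$,
\[ \P\big(|N(H)-\E N(H)|\geq x\big)\leq2\exp\left(-\frac{cx^2}{rn^{3/2}}\right). \]
\end{theorem}

Laplacians are of the form (a) and sample covariance matrices are of the form (b), both with $r=1$. Integrating the tail in Theorem \ref{thm:main} leads to the answer to Question \ref{qu:main}.

\begin{tcolorbox}
\begin{corollary}
\label{cor:answer}
There is an absolute constant $c$ for which the following is true. Let $H$ be the sample covariance matrix of any number of independent copies of any random vector in $\C^n$, or the Laplacian of a graph on $n$ vertices with any independent real weights. Then
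\[ \E\,\|F_H-\E F_H\|_{L_\infty}\leq c\,\frac{\sqrt{\log(en)}}{n^{1/4}}. \]
\end{corollary}
\end{tcolorbox}

For $r=1$, Theorem \ref{thm:inertia} improves on Theorem \ref{thm:known} as soon as $m$ is a large multiple of $n^{3/2}$.

Part of the proof consists of showing that, in a suitable normalisation, few eigenvalues are near the threshold. A limiting form of that estimate is of independent interest. Here and below, $(\eps_i)$ are independent, symmetric, $\{-1,1\}$-valued random variables.

\begin{theorem}
\label{thm:LO}
Suppose that the list $v_1,\dots,v_m\in\C^n$ contains $K\geq 1$ disjoint bases. Then for every Hermitian matrix $A_0$,
\[ \E\dim\ker\left(A_0+\sum_{i=1}^m\eps_iv_iv_i^*\right)\leq\frac{8n}{\sqrt K}. \]
\end{theorem}

For $n=1$ this is the Littlewood-Offord-Erd\H{o}s inequality \cite{Erdos}, up to the value of the constant.

\subsection{On the rate and the need for low rank}

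Some restriction on the rank is necessary, and the rate in Theorem \ref{thm:main} cannot be better than the classical one.

\begin{lemma}
\label{lem:lower}
\hfill
\begin{enumerate}[(a)]
\item If $r$ divides $n$, there is a matrix $H$ that satisfies Assumption \ref{ass:model} and for which $\Var N(H)=rn/4$.
\item For every $n$ and every even $K$, there is an instance of Theorem \ref{thm:LO} in which the expected dimension of the kernel is at least $cn/\sqrt K$, for an absolute constant $c$.
\end{enumerate}
\end{lemma}

Hence Theorem \ref{thm:LO} is optimal, as is the linear dependence of the variance on $r$ in the sense that no smaller power of $r$ can accompany the factor $n$. On the other hand, for $r=1$ the largest possible variance of $N(H)$ is only located between $n/4$ and a multiple of $n^{3/2}$. We expect that the correct order is $n$, but we have not been able to prove that.

\subsection{Related literature, structure, and notation}
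\label{sec:literature}

\emph{Related literature:}
The closest results are those of \cite{GL,BCC}, described above, and the estimate of Chatterjee and Ledoux \cite{CL} for random submatrices, which is also based on rank inequalities. Guionnet and Zeitouni \cite{GZ} proved much sharper concentration for Lipschitz test functions, under assumptions on the entries. The spectrum of a sample covariance matrix with $m\gg n$ was determined by Bai and Yin \cite{BY} for vectors with iid coordinates and a finite fourth moment. For Laplacians with identically distributed weights we refer to \cite{BDJ,HL}. General sums of independent matrices are compared with free models in \cite{BBvH,BvH}, with errors that depend on variance parameters and on the size of the summands. Estimates on the density of states that are uniform in the deterministic part $A_0$ were obtained in \cite{APSSS} for gaussian Wigner perturbations.

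Since the determinant in Theorem \ref{thm:LO} is a polynomial in the signs, that theorem is related to the polynomial Littlewood-Offord problem (see, e.g., \cite{MNV}). The sources of the individual ingredients of our proof are indicated in Section \ref{sec:overview}.

\emph{Structure:}
Section \ref{sec:overview} describes the argument. Theorems \ref{thm:main} and \ref{thm:inertia} are proved in Section \ref{sec:proofs}. Section \ref{sec:assumptions} contains the proof of Lemma \ref{lem:lower} and a discussion of the positivity assumption. In Section \ref{sec:application} we prove Theorem \ref{thm:LO} and give applications to random subgraphs and to the sensitivity of determinants.

\emph{Notation:}
The letters $c,c_0,c_1,\dots$ stand for positive absolute constants, which need not be the same in different places. We write $\|\cdot\|_1$ for the trace norm, $\|\cdot\|_2$ for the Hilbert-Schmidt norm and $\preceq$ for the positive semidefinite order. The divided difference of a smooth function $f$ is $f[x,y]=\frac{f(x)-f(y)}{x-y}$, with $f[x,x]=f'(x)$. Relative entropy is denoted by $\KL$. Finally,
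\[ \|U\|_{\psi_2}=\inf\{\kappa>0:\E\exp(U^2/\kappa^2)\leq2\}. \]
This is a norm, and a bound on it is equivalent to a subgaussian tail estimate, up to absolute constants.

\section{Proof overview}
\label{sec:overview}

By symmetrization, it is enough to consider
\begin{equation}
\label{eq:signs}
H=A_0+\sum_{i=1}^m\eps_iA_i,
\end{equation}
where $A_1,\dots,A_m$ are positive semidefinite and have rank at most $r$.

Adding up the squared effects of the individual signs on $N(H)$ cannot give a bound that is free of $m$. Indeed, let $H$ be diagonal, with each entry being the sum of $K$ signs for some odd $K$. Then the expected number of signs that affect $N(H)$ is of order $n\sqrt K$, although $\Var N(H)=n/4$. We therefore replace $N(H)$ by a smooth statistic. Let
\[ g(x)=\frac{1}{1+e^{-x}},\qquad\Phi=\Tr g(H),\qquad Z=\Tr g'(H). \]
Then $|N(H)-\Phi|\leq2Z$, and one may think of $Z$ as the number of eigenvalues near $0$. There are two tasks: to show that $\Phi$ concentrates and that $Z$ is small.

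\vspace{0.5em}
\noindent
\emph{Step 1:} One quantity controls both.
Let $H_i^\pm$ be the matrix $H$ with $\eps_i$ set to $\pm1$, and put
\[ p_i=\Tr\big(A_i\,(g(H_i^+)-g(H_i^-))\big). \]
Since $g$ is increasing, $p_i\geq0$; this is the convexity of trace functions. When $A_i$ has low rank, much more is true. We show in Lemma \ref{lem:one} that $p_i$ dominates both the squared effect of $\eps_i$ on $\Phi$ and, in a suitable sense, the weight that $A_i$ gives to the eigenvectors near $0$.

\vspace{0.5em}
\noindent
\emph{Step 2:} Summation by parts.
For any weights $\theta_i\geq0$,
\[ \E\sum_{i=1}^m\theta_ip_i=2\,\E\Tr\Big(\big(g(H)-\tfrac12I\big)\sum_{i=1}^m\theta_i\eps_iA_i\Big)\leq\E\Big\|\sum_{i=1}^m\theta_i\eps_iA_i\Big\|_1. \]
The terms on the left are nonnegative, while the sum on the right enjoys cancellation and does not involve $A_0$. For $n=1$ this is the familiar computation behind the bound on the total influence of a threshold function (see, e.g., \cite[Chapter 2]{OD}).

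\vspace{0.5em}
\noindent
\emph{Step 3:} The choice of a position.
By Sylvester's law of inertia, $N(THT^*)=N(H)$ for every invertible $T$. We use that freedom, together with weights $\theta_i\leq1$ that truncate the large summands, to arrange that
\[ \sum_{i=1}^m\theta_i^2A_i^2=s^2I \]
for a prescribed $s$. The right-hand side in Step 2 is then at most $ns$, and $m$ has disappeared. This normalisation is a hybrid of Lewis' position \cite{Lewis} and Forster's radial isotropic position \cite{Forster}. For summands of rank one, its defining equation is that of an $M$-estimator of scatter in the sense of Maronna \cite{Maronna}.

\vspace{0.5em}
With the appropriate truncation level, the fluctuations of $\Phi$ are of order at most $\sqrt{rns}$ and $\E Z$ is of order at most $n\sqrt{r/s}$. The two bounds agree for $s=\sqrt n$, which explains the exponent in Theorem \ref{thm:inertia}. To obtain subgaussian tails we repeat Step 2 under an exponentially tilted measure and use the entropy method \cite{BLM}.

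\section{Proofs of the main results}
\label{sec:proofs}

\subsection{Preliminary estimates}

We begin with the properties of $g$ that will be needed.

\begin{lemma}
\label{lem:logistic}
For all $x,y\in\R$,
\[ |1_{(0,\infty)}(x)-g(x)|\leq2g'(x),\qquad|g''(x)|\leq g'(x),\qquad g[x,y]\geq4g'(x)g'(y). \]
\end{lemma}

\begin{proof}
We have $g'=g(1-g)\leq\frac14$ and $g''=g'(1-2g)$, which gives the second claim. The left-hand side of the first claim equals $\min\{g(x),1-g(x)\}$, which is at most $2g(x)(1-g(x))$. Finally, $g(x)=\frac12(1+\tanh(x/2))$ and $g'(x)=1/(4\cosh^2(x/2))$. Therefore, for $x\neq y$,
\[ g[x,y]=\frac{\sinh((x-y)/2)}{2(x-y)\cosh(x/2)\cosh(y/2)}\geq\sqrt{g'(x)g'(y)}\geq4g'(x)g'(y), \]
and the case $x=y$ follows by continuity.
\end{proof}

Next, let $B$ and $A$ be Hermitian, set $B_u=B+uA$ for $u\in\R$, and let $f$ be smooth. Denote by $\lambda_j$ the eigenvalues of $B_u$ and by $A_{jk}$ the entries of $A$ in a corresponding orthonormal eigenbasis. The Daleckii-Krein formula (see \cite[Section V.3]{Bhatia}) implies that
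\begin{equation}
\label{eq:DK}
\frac{d}{du}\Tr f(B_u)=\sum_jf'(\lambda_j)A_{jj},\qquad
\frac{d}{du}\Tr\big(Af(B_u)\big)=\sum_{j,k}f[\lambda_j,\lambda_k]\,|A_{jk}|^2.
\end{equation}

The following deterministic lemma is the core of the argument.

\begin{lemma}
\label{lem:one}
Let $A$ be positive semidefinite and of rank at most $r$, and set
\[ d=\Tr g(B_1)-\Tr g(B_{-1}),\qquad p=\Tr\big(A\,(g(B_1)-g(B_{-1}))\big). \]
Then:
\begin{enumerate}[(a)]
\item $0\leq d\leq r$, and $|\Tr f(B_1)-\Tr f(B_{-1})|\leq d$ for every smooth $f$ with $|f'|\leq g'$;
\item $d^2\leq rp/2$, and in particular $p\geq0$;
\item $\Tr(Ag'(B_u))\leq2p+\sqrt{rp/2}$ for every $u\in[-1,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a(u)=\Tr(Ag'(B_u))\geq0$ and $h(u)=\Tr(Ag(B_u))$. By \eqref{eq:DK},
\[ d=\int_{-1}^1a(u)\,du\qquad\text{and}\qquad p=\int_{-1}^1h'(u)\,du. \]

(a) Since $A_{jj}\geq0$, the first identity in \eqref{eq:DK} shows that $|\frac{d}{du}\Tr f(B_u)|\leq a(u)$, which proves the claim on $f$. By Weyl's inequalities, $\lambda_j(B_1)\leq\lambda_{j-r}(B_{-1})$ for $j>r$. As $g$ is increasing and takes values in $[0,1]$, it follows that $d\leq r$.

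(b) Let $Q=g'(B_u)^{1/2}A\,g'(B_u)^{1/2}$. This matrix has trace $a(u)$ and rank at most $r$, and thus $\|Q\|_2^2\geq a(u)^2/r$. By \eqref{eq:DK} and Lemma \ref{lem:logistic},
\[ h'(u)\geq4\sum_{j,k}g'(\lambda_j)g'(\lambda_k)|A_{jk}|^2=4\|Q\|_2^2\geq\frac4r\,a(u)^2. \]
Integrating and applying the Cauchy-Schwarz inequality,
\begin{equation}
\label{eq:p.lower}
p\geq\frac4r\int_{-1}^1a(u)^2\,du\geq\frac{2d^2}{r}.
\end{equation}

(c) The inequality $|g''|\leq g'$ implies that $|g'[x,y]|\leq g[x,y]$. Using the second identity in \eqref{eq:DK} for both $g'$ and $g$, we find that $|a'|\leq h'$. Consequently, the oscillation of $a$ on $[-1,1]$ is at most $p$. Fix $u\in[-1,1]$. If $a(u)\leq2p$ there is nothing to prove. Otherwise $a\geq a(u)/2$ on the entire interval, and the first inequality in \eqref{eq:p.lower} gives $p\geq2a(u)^2/r$.
\end{proof}

\subsection{Setting up the position}

\begin{definition}
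Let $s,b>0$. A list $(A_i)_{i=1}^m$ of positive semidefinite matrices is \emph{$(s,b)$-balanced} if
\[ \sum_{i=1}^m\theta_i^2A_i^2=s^2I,\qquad\text{where}\quad\theta_i=\min\left\{1,\frac{b}{\|A_i\|_2}\right\} \]
(and $\theta_i=1$ if $A_i=0$).
\end{definition}

For such a list set $\beta_i=\theta_i\|A_i\|_2$. Then $\beta_i\leq b$, with equality whenever $\theta_i<1$. Taking the trace in the definition,
\begin{equation}
\label{eq:beta}
\sum_{i=1}^m\beta_i^2=ns^2,\qquad\text{and therefore}\qquad|\{i:\theta_i<1\}|\leq\frac{ns^2}{b^2}.
\end{equation}

We say that $(A_i)_{i=1}^m$ \emph{contains $q$ disjoint bases} if there are $q$ disjoint sets of $n$ indices, each of which indexes matrices $v_1v_1^*,\dots,v_nv_n^*$ for some basis $v_1,\dots,v_n$ of $\C^n$.

\begin{lemma}
\label{lem:position}
If $(A_i)_{i=1}^m$ contains $q$ disjoint bases and $q>s^2/b^2$, then there is an invertible matrix $T$ for which $(TA_iT^*)_{i=1}^m$ is $(s,b)$-balanced.
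\end{lemma}

\begin{proof}
Set $\kappa=s^2/b^2$. Let $\rho(x)=x^2/2$ for $0\leq x\leq1$ and $\rho(x)=\frac12+\log x$ for $x\geq1$. Thus $\rho$ is continuously differentiable and $\rho'(x)/x=\min\{1,1/x\}^2$. For a positive definite matrix $M$, consider
\[ J(M)=\sum_{i=1}^m\rho\Big(\sqrt{\Tr(MA_iMA_i)}\Big)-\kappa\log\det M. \]

Let us show that $J$ attains its minimum. If $A_i=vv^*$, the argument of $\rho$ is $v^*Mv$. Note that $\rho\geq0$ and that $\rho(x)\geq\log(1+x)-\log2$. If $W$ is an invertible matrix with columns $v_1,\dots,v_n$, then by Hadamard's inequality,
\[ \sum_{j=1}^n\log(1+v_j^*Mv_j)\geq\log\det(I+W^*MW)\geq\log\det(I+M)-C_W. \]
Here $C_W$ depends only on $W$, because $I+W^*MW\succeq\min\{1,\|W\|_{\rm op}^{-2}\}\,W^*(I+M)W$. Summing over the $q$ bases, there is a number $C$, independent of $M$, for which
\[ J(M)\geq\sum_{k=1}^n\big(q\log(1+\lambda_k(M))-\kappa\log\lambda_k(M)\big)-C. \]
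Since $q>\kappa>0$, each term is bounded from below and tends to infinity as $\lambda_k(M)$ tends to $0$ or to $\infty$. Hence there is a minimizer $M_0$.

Put $\widetilde A_i=M_0^{1/2}A_iM_0^{1/2}$. For a Hermitian matrix $R$, the derivative of the function $u\mapsto J(M_0^{1/2}(I+uR)M_0^{1/2})$ at $u=0$ is
\[ \sum_{i=1}^m\min\Big\{1,\frac{1}{\|\widetilde A_i\|_2}\Big\}^2\Tr(R\widetilde A_i^2)-\kappa\Tr R. \]
It vanishes for every $R$, which means that $(\widetilde A_i)_{i=1}^m$ is $(\sqrt\kappa,1)$-balanced. Multiplying every $\widetilde A_i$ by $b$ gives an $(s,b)$-balanced list, so one may take $T=\sqrt b\,M_0^{1/2}$.
\end{proof}

\subsection{Summation by parts}

In this subsection and the next two, $H$ is given by \eqref{eq:signs} and $(A_i)_{i=1}^m$ is $(s,b)$-balanced. Let $d_i$ and $p_i$ be the quantities from Lemma \ref{lem:one} for $B=H-\eps_iA_i$ and $A=A_i$. They do not depend on $\eps_i$. Set
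\[ \Pi=\sum_{i=1}^m\theta_ip_i\qquad\text{and}\qquad Y=\sum_{i=1}^m\theta_i\eps_iA_i. \]
Since $\E Y^2=s^2I$,
\begin{equation}
\label{eq:Y}
\E\|Y\|_1\leq\sqrt n\,\big(\E\|Y\|_2^2\big)^{1/2}=ns.
\end{equation}

\begin{lemma}
\label{lem:parts}
Let $\nu$ be a probability measure on $\{-1,1\}^m$ with full support, and let $\tau_i$ be the conditional expectation under $\nu$ of $\eps_i$, given the other signs. Then
\[ \E_\nu\Pi\leq\E_\nu\|Y\|_1+\sqrt r\,\E_\nu\sum_{i=1}^m\beta_i|\tau_i|. \]
In particular, under the uniform measure, $\E\Pi\leq ns$.
\end{lemma}

\begin{proof}
Let $h_i=\Tr(A_i(g(H)-\frac12I))$ and denote by $h_i^\pm$ its values when $\eps_i=\pm1$. Then $p_i=h_i^+-h_i^-$ and $|h_i^\pm|\leq\frac12\|A_i\|_1$. Conditionally on the other signs, the expectation of $2\eps_ih_i$ is
\[ (1+\tau_i)h_i^+-(1-\tau_i)h_i^-=p_i+\tau_i(h_i^++h_i^-). \]
It follows that $\E_\nu p_i\leq2\E_\nu\eps_ih_i+\|A_i\|_1\E_\nu|\tau_i|$. Multiply by $\theta_i$ and sum. It remains to observe that $\theta_i\|A_i\|_1\leq\sqrt r\beta_i$ and that
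\[ 2\sum_{i=1}^m\theta_i\eps_ih_i=2\Tr\big(Y(g(H)-\tfrac12I)\big)\leq\|Y\|_1. \]
Under the uniform measure $\tau_i=0$, and the last claim follows from \eqref{eq:Y}.
\end{proof}

\subsection{Controlling the eigenvalues near the threshold}

\begin{lemma}
\label{lem:window}
The random variable $Z=\Tr g'(H)$ satisfies
\[ \E Z\leq\frac{2nb}{s}+n\sqrt{\frac{r}{2s}}. \]
\end{lemma}

\begin{proof}
Since $g'(H)\succeq0$ and $A_i^2\preceq\|A_i\|_2A_i$, the balance condition gives
\[ s^2Z=\sum_{i=1}^m\theta_i^2\Tr\big(A_i^2g'(H)\big)\leq\sum_{i=1}^m\beta_i\theta_i\Tr\big(A_ig'(H)\big). \]
By Lemma \ref{lem:one}(c), used with $u=\eps_i$, and because $\theta_i\leq1$,
\[ \theta_i\Tr\big(A_ig'(H)\big)\leq2\theta_ip_i+\sqrt{r\theta_ip_i/2}. \]
For the first term we use that $\beta_i\leq b$, and for the second one the Cauchy-Schwarz inequality and \eqref{eq:beta}. Thus
\[ s^2Z\leq2b\,\Pi+s\sqrt n\sqrt{r\Pi/2}. \]
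The claim follows from Jensen's inequality and the bound $\E\Pi\leq ns$.
\end{proof}

\subsection{Concentration of smooth statistics}

From now until the end of the section, fix
\begin{equation}
\label{eq:parameters}
s=\sqrt n,\qquad b=\sqrt r\,n^{1/4},\qquad V=rn^{3/2}.
\end{equation}
With this choice, Lemma \ref{lem:window} shows that $\E Z\leq3\sqrt V$.

\begin{lemma}
\label{lem:smooth}
Let $f$ be a smooth function with $|f'|\leq g'$ and set $\Psi=\Tr f(H)$. Then for every $x\geq0$,
\[ \P\big(|\Psi-\E\Psi|\geq x\big)\leq2\exp\left(-\frac{x^2}{2V}\right). \]
\end{lemma}

\begin{proof}
The oscillation of $f$ is at most $\int g'=1$, so the oscillation of $\Psi$ is at most $n$. Let $\mu$ be the uniform measure on $\{-1,1\}^m$, fix $|\alpha|\leq n/V=1/(r\sqrt n)$, and let $\nu$ be the probability measure whose density with respect to $\mu$ is proportional to $e^{\alpha\Psi}$.

Denote by $\delta_i$ the change in $\Psi$ when $\eps_i$ is switched from $-1$ to $1$. By Lemma \ref{lem:one}(a), $|\delta_i|\leq d_i$. In the notation of Lemma \ref{lem:parts}, $\tau_i=\tanh(\alpha\delta_i/2)$, and so
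\begin{equation}
\label{eq:tau}
|\tau_i|\leq\frac{|\alpha|d_i}{2}.
\end{equation}
Set $D=\sum_{i=1}^md_i^2$. The main point is that
\begin{equation}
\label{eq:D}
\E_\nu D\leq3V.
\end{equation}

To prove \eqref{eq:D}, use $d_i\leq r$ when $\theta_i<1$, and $d_i^2\leq rp_i/2$ when $\theta_i=1$. By \eqref{eq:beta} there are at most $n^{3/2}/r$ indices of the first kind. Hence
\begin{equation}
\label{eq:D.Pi}
D\leq V+\frac r2\,\Pi.
\end{equation}
We estimate $\E_\nu\Pi$ using Lemma \ref{lem:parts}. By \eqref{eq:tau}, the Cauchy-Schwarz inequality and the identity $\sum_i\beta_i^2=n^2$,
\begin{equation}
\label{eq:error}
\sqrt r\,\E_\nu\sum_{i=1}^m\beta_i|\tau_i|\leq\frac{|\alpha|\sqrt r\,n}{2}\,(\E_\nu D)^{1/2}\leq\frac12\sqrt{\frac nr}\,(\E_\nu D)^{1/2}.
\end{equation}

Turning to $\E_\nu\|Y\|_1$, switching $\eps_i$ changes $\|Y\|_1$ by at most $2\sqrt r\beta_i$. The bounded differences inequality \cite[Chapter 6]{BLM} therefore gives, for every $\kappa>0$,
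\[ \log\E\exp\big(\kappa(\|Y\|_1-\E\|Y\|_1)\big)\leq\frac{\kappa^2rn^2}{2}. \]
The density of $\nu$ is at most $e^{|\alpha|n}$, so $\KL(\nu\|\mu)\leq\sqrt n/r$. By the variational formula for the relative entropy,
\[ \E_\nu\|Y\|_1-\E\|Y\|_1\leq\inf_{\kappa>0}\left(\frac{\sqrt n}{r\kappa}+\frac{\kappa rn^2}{2}\right)=\sqrt2\,n^{5/4}. \]
Together with \eqref{eq:Y}, this shows that $\E_\nu\|Y\|_1\leq\frac52n^{3/2}$. Combining the last estimate with \eqref{eq:D.Pi} and \eqref{eq:error}, and using that $rn\leq V$,
\[ \E_\nu D\leq\frac94V+\frac14\sqrt V\,(\E_\nu D)^{1/2}. \]
Solving this quadratic inequality proves \eqref{eq:D}.

Next, the relative entropy of the conditional law of $\eps_i$ under $\nu$ with respect to the uniform measure on $\{-1,1\}$ is
\[ y\tanh y-\log\cosh y=\int_0^y\frac{w}{\cosh^2w}\,dw\leq\frac{y^2}{2},\qquad\text{where}\quad y=\frac{\alpha\delta_i}{2}. \]
By the sub-additivity of entropy \cite[Chapter 4]{BLM} and \eqref{eq:D},
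\[ \KL(\nu\|\mu)\leq\frac{\alpha^2}{8}\,\E_\nu D\leq\frac{\alpha^2V}{2}. \]
Setting $\Lambda(\alpha)=\log\E e^{\alpha(\Psi-\E\Psi)}$, we have $\KL(\nu\|\mu)=\alpha\Lambda'(\alpha)-\Lambda(\alpha)$. Thus the derivative of $\Lambda(\alpha)/\alpha$ is at most $V/2$. Since $\Lambda(\alpha)/\alpha\to0$ as $\alpha\to0$, it follows that
\[ \Lambda(\alpha)\leq\frac{\alpha^2V}{2}\qquad\text{for }|\alpha|\leq\frac nV. \]
If $x\leq n$, the claim follows from Markov's inequality with $\alpha=\pm x/V$. If $x>n$, the event in question is empty.
\end{proof}

\subsection{Putting everything together---proofs of Theorems \ref{thm:main} and \ref{thm:inertia}}

We first remove the balance condition.

\begin{proposition}
\label{prop:signs}
Let $H$ be given by \eqref{eq:signs}, for an arbitrary Hermitian $A_0$ and arbitrary positive semidefinite $A_1,\dots,A_m$ of rank at most $r$. Then
\[ \|N(H)-\E N(H)\|_{\psi_2}\leq c_0\sqrt V. \]
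\end{proposition}

\begin{proof}
The matrix $H$ takes finitely many values. If $\eta>0$ is small enough, then for each of them $H-\eta I$ is invertible and $N(H-\eta I)=N(H)$. We may therefore assume that every value of $H$ is invertible.

Fix an integer $q>s^2/b^2$. For each $k\leq n$, add to the list $q$ copies of $\eta'e_ke_k^*$, each with a new independent sign. This changes $H$ by a matrix of operator norm at most $q\eta'$, and so $N(H)$ is unaffected when $\eta'>0$ is small enough. The enlarged list contains $q$ disjoint bases. Let $T$ be given by Lemma \ref{lem:position} and replace $H$ by $THT^*$. By Sylvester's law of inertia this does not change $N(H)$ either. Thus we may assume that the list is $(s,b)$-balanced.

By Lemma \ref{lem:logistic}, $|N(H)-\Phi|\leq2Z$. Recalling that $\E Z\leq3\sqrt V$,
\begin{align*}
|N(H)-\E N(H)|&\leq|\Phi-\E\Phi|+2Z+2\E Z\\
&\leq|\Phi-\E\Phi|+2|Z-\E Z|+12\sqrt V.
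\end{align*}
Lemma \ref{lem:smooth} applies to $f=g$ and, since $|g''|\leq g'$, to $f=g'$. Hence each of the three terms has $\psi_2$-norm at most $c\sqrt V$.
\end{proof}

We will use Proposition \ref{prop:signs} in the following way. Suppose that $H$ and $H'$ are independent and identically distributed, and that conditionally on some auxiliary randomness they have the form
\begin{equation}
\label{eq:pair}
H=A_0'+\sum_i\eps_iA_i',\qquad H'=A_0'-\sum_i\eps_iA_i',
\end{equation}
with finitely many positive semidefinite $A_i'$ of rank at most $r$. Then $N(H)$ and $N(H')$ have the same conditional mean. By Proposition \ref{prop:signs} and the triangle inequality, $\|N(H)-N(H')\|_{\psi_2}\leq2c_0\sqrt V$ conditionally, and therefore also unconditionally. Jensen's inequality then gives
\begin{equation}
\label{eq:symm}
\|N(H)-\E N(H)\|_{\psi_2}\leq2c_0\sqrt V.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:inertia}]
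It suffices to show that $\|N(H)-\E N(H)\|_{\psi_2}\leq c\sqrt V$.

\noindent
\emph{Case (a).}
Let $(\xi_i')$ be an independent copy of $(\xi_i)$, and set $\zeta_i=\frac12(\xi_i+\xi_i')$ and $\omega_i=\frac12|\xi_i-\xi_i'|$. If the signs are independent of these variables, then $(\zeta_i+\eps_i\omega_i,\zeta_i-\eps_i\omega_i)_{i=1}^m$ has the same law as $(\xi_i,\xi_i')_{i=1}^m$. Thus \eqref{eq:pair} holds with $A_0'=A_0+\sum_i\zeta_iA_i$ and $A_i'=\omega_iA_i$, and the claim follows from \eqref{eq:symm}.

\noindent
\emph{Case (b).}
Extend $(S_i)$ to an infinite iid sequence and set $H_k=A_0+\sum_{i\leq k}S_i$. Let $M$ and $L$ be Poisson random variables with means $m$ and $2m$, independent of everything else. By the splitting property of the Poisson distribution, the matrices
\[ A_0+\sum_{i=1}^L\frac{1+\eps_i}{2}S_i\qquad\text{and}\qquad A_0+\sum_{i=1}^L\frac{1-\eps_i}{2}S_i \]
are independent copies of $H_M$. Given $L$ and $(S_i)$ they have the form \eqref{eq:pair}, so \eqref{eq:symm} holds for $H_M$.

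The probabilities $\P(M\geq m)$ and $\P(M\leq m)$ are positive for every $m$ and tend to $\frac12$. Hence both are at least an absolute constant $c_3$. As the $S_i$ are positive semidefinite, $N(H_k)$ is nondecreasing in $k$. Setting $\overline N=\E N(H_M)$, it follows that for every $x\geq0$,
\[ c_3\,\P\big(N(H_m)\geq\overline N+x\big)\leq\P\big(N(H_M)\geq\overline N+x\big), \]
and similarly for the lower tail. Therefore $\|N(H_m)-\overline N\|_{\psi_2}\leq c_4\sqrt V$. This also gives $|\E N(H_m)-\overline N|\leq c_5\sqrt V$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $F=F_H$ and $\overline F=\E F_H$. For every $t$ the matrix $H-tI$ satisfies Assumption \ref{ass:model}. By Theorem \ref{thm:inertia},
\begin{equation}
\label{eq:pointwise}
\P\left(|F(t)-\overline F(t)|>\frac{\sqrt\Delta}{2}\right)\leq2\exp\left(-\frac{c\Delta\sqrt n}{4r}\right).
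\end{equation}
By bounded convergence and Fatou's lemma, the same estimate holds for the left limits $F(t-)$ and $\overline F(t-)$.

For $1\leq j\leq n-1$ let $t_j=\inf\{t:\overline F(t)\geq j/n\}$, and put $t_0=-\infty$ and $t_n=\infty$. Then $\overline F(t_{j+1}-)-\overline F(t_j)\leq1/n$ for $0\leq j\leq n-1$. Both $F$ and $\overline F$ are nondecreasing, and they agree at $\pm\infty$. Comparing $t\in[t_j,t_{j+1})$ with the two ends of that interval,
\[ \|F-\overline F\|_{L_\infty}\leq\frac1n+\max_{1\leq j\leq n-1}\max\big\{|F(t_j)-\overline F(t_j)|,\,|F(t_j-)-\overline F(t_j-)|\big\}. \]
If $c_1\geq4$, then $1/n\leq\sqrt\Delta/2$. By \eqref{eq:pointwise} and the union bound,
\[ \P\big(\|F-\overline F\|_{L_\infty}>\sqrt\Delta\big)\leq4n\exp\left(-\frac{c\Delta\sqrt n}{4r}\right). \]
Since $\Delta\sqrt n/r\geq c_1\log(en)$, the right-hand side is at most $2\exp(-c\Delta\sqrt n/(8r))$ when $c_1$ is large enough.
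\end{proof}

\section{On the assumptions}
\label{sec:assumptions}

\subsection{Proof of Lemma \ref{lem:lower}}

For (a), let $A_1,\dots,A_{n/r}$ be orthogonal projections of rank $r$ whose sum is $I$, and set $H=\sum_i\eps_iA_i$. Then $N(H)/r$ is binomial with parameters $n/r$ and $\frac12$, and its variance is $n/(4r)$.

For (b), let $A_0=0$ and let the list consist of $K$ copies of the standard basis. The resulting matrix is diagonal, and each entry is the sum of $K$ independent signs. The expected dimension of its kernel is $n2^{-K}\binom{K}{K/2}\geq cn/\sqrt K$.
\qed

\subsection{Summands that are not semidefinite}

The positivity of the $A_i$ is essential in Lemma \ref{lem:window}. To see why, let $n=3k$, let $B$ be a $k\times2k$ matrix of independent signs, and consider
\[ H=\begin{pmatrix}0&B\\B^*&0\end{pmatrix}. \]
This is a Rademacher sum of $2k^2$ indefinite matrices of rank two, and the sum of their squares lies between $kI$ and $2kI$. Nevertheless, every realization of $H$ has a kernel of dimension at least $n/3$. Hence $Z\geq n/12$ in every position, and $N(H)$ cannot be approximated by $\Phi$.

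The example is an obstruction to the method rather than to concentration. We do not know whether Theorem \ref{thm:inertia} extends to arbitrary sums of independent Hermitian matrices of bounded rank.

\section{Application: Multiplicities and sensitivity}
\label{sec:application}

\subsection{Eigenvalue multiplicities}

\begin{proof}[Proof of Theorem \ref{thm:LO}]
Let $H=A_0+\sum_i\eps_iv_iv_i^*$. Fix $0<\kappa<K$ and $s>0$, and put $b=s/\sqrt\kappa$. By Lemma \ref{lem:position}, there is an invertible $T$ for which $(Tv_iv_i^*T^*)_{i=1}^m$ is $(s,b)$-balanced. The kernels of $H$ and $THT^*$ have the same dimension, and $g'(0)=\frac14$. Thus, by Lemma \ref{lem:window} with $r=1$,
\[ \E\dim\ker H\leq4\,\E\Tr g'(THT^*)\leq\frac{8n}{\sqrt\kappa}+\frac{4n}{\sqrt{2s}}. \]
Let $s\to\infty$ and then $\kappa\to K$.
\end{proof}

\begin{corollary}
Let $G$ be a $2K$-edge-connected graph on $n\geq2$ vertices, and retain each edge independently with probability $\frac12$. For every $t\in\R$, the expected multiplicity of $t$ as an eigenvalue of the Laplacian of the resulting graph is at most $1+8n/\sqrt K$.
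\end{corollary}

\begin{proof}
For an edge $\{k,l\}$ set $v_{kl}=(e_k-e_l)/\sqrt2$. The random Laplacian is $\sum(1+\eps_{kl})v_{kl}v_{kl}^*$, with the sum taken over the edges of $G$. It vanishes on the constant vectors and preserves their orthogonal complement $E$. By the theorem of Nash-Williams and Tutte \cite{NW,Tutte}, $G$ has $K$ edge-disjoint spanning trees, and each of them gives a basis of $E$. Apply Theorem \ref{thm:LO} in $E$, with $A_0=\sum v_{kl}v_{kl}^*-tI$.
\end{proof}

\subsection{The average sensitivity of a determinant}

For a function $\varphi\colon\{-1,1\}^m\to\{-1,1\}$, let $\mathrm{Inf}_i(\varphi)$ be the probability that switching the $i$-th sign changes $\varphi$. When $m\geq n^2$, the sign of a polynomial of degree $n$ can have total influence of order $n\sqrt m$, as the symmetric examples of Gotsman and Linial \cite{GoL} show. The determinant of $A_0+\sum_i\eps_iv_iv_i^*$ is a polynomial of degree at most $n$, but its sign is always polynomially less sensitive than those examples.

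\begin{corollary}
Suppose that $H=A_0+\sum_{i=1}^m\eps_iv_iv_i^*$ is Hermitian and invertible for every choice of signs, and let $\varphi$ be the sign of $\det H$. Then
\[ \sum_{i=1}^m\mathrm{Inf}_i(\varphi)^2\leq cn^{3/2}\qquad\text{and}\qquad\sum_{i=1}^m\mathrm{Inf}_i(\varphi)\leq cn^{3/4}\sqrt m. \]
\end{corollary}

\begin{proof}
We have $\varphi=(-1)^{n-N(H)}$, and switching $\eps_i$ from $-1$ to $1$ increases $N(H)$ by either $0$ or $1$. Therefore $\mathrm{Inf}_i(\varphi)=2\,\E\,\eps_iN(H)$. By Bessel's inequality and Theorem \ref{thm:inertia},
\[ \sum_{i=1}^m\mathrm{Inf}_i(\varphi)^2\leq4\Var N(H)\leq cn^{3/2}. \]
The second estimate follows from the Cauchy-Schwarz inequality.
\end{proof}

\end{document}
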